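\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ty}{\mathfrak t}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Irr}{\mathrm{Irr}_{\rho}}
\newcommand{\Mult}{\mathrm{Mult}_{\rho}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Minimal sequences as generic kernels]{Minimal sequences of derivatives as generic kernels: a short proof of the subsequent property and commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible smooth representation of $\mathrm{GL}_n(F)$, where $F$ is a non-Archimedean local field, and let $\n$ be a multisegment which is minimal among those producing a given derivative $\tau=D_{\n}(\pi)$. K.~Y.~Chan proved that the segments of $\n$ can be applied in any order, and that minimality passes to each part of $\n$. We give a short proof of these results, with no case analysis. We show that $\n$ is the kernel of a generic surjection between the quiver representations given by the Langlands data of $\pi$ and $\tau$. The uniqueness of $\n$ is obtained at the same time.
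\end{abstract}

\maketitle

\part{Introduction and preliminaries}

\section{Introduction}

\subsection{Derivatives and minimal sequences}

Write $G_n=\mathrm{GL}_n(F)$ for a non-Archimedean local field $F$. Representations are smooth and complex, and irreducible ones are taken up to isomorphism. The symbol $\times$ stands for normalized parabolic induction, and $\nu=|\det|_F$. We work with one cuspidal representation $\rho$. Put $\rho_a=\nu^a\rho$ for $a\in\mathbb Z$, and let $\Irr$ consist of the irreducible subquotients of all products $\rho_{a_1}\times\dots\times\rho_{a_r}$, $r\geq 0$.

A {\it segment} is an interval $\Delta=[a,b]$ of integers with $a\leq b$, and $[a]$ means $[a,a]$. The unique irreducible submodule of $\rho_b\times\dots\times\rho_a$ is denoted by $\St(\Delta)$. Finite multisets of segments are called {\it multisegments}. They are written additively and form a set $\Mult$. We write
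\[ [a,b]<[c,d] \quad\text{if}\quad a<c\leq b+1\leq d , \]
and then call the two segments {\it linked}. The {\it Zelevinsky ordering} is the partial order in which $\n\leq_Z\m$ when $\n$ is reached from $\m$ by repeatedly replacing two linked segments with their union and their intersection (the latter is dropped if empty). Clearly $\n\leq_Z\m$ implies $\n+\mathfrak p\leq_Z\m+\mathfrak p$.

A sequence $\Delta_1,\dots,\Delta_r$ is {\it ascending} if there are no $i<j$ with $\Delta_j<\Delta_i$. For such a sequence, $\St(\Delta_1)\times\dots\times\St(\Delta_r)$ has a unique irreducible submodule $L(\Delta_1+\dots+\Delta_r)$. The Langlands classification says that $L:\Mult\to\Irr$ is a bijection.

For $\tau\in\Irr$, the representation $\tau\times\St(\Delta)$ has a unique irreducible submodule $I_\Delta(\tau)$, and $I_\Delta(\tau)$ determines $\tau$ \cite{KKKO15,LM16}. The {\it derivative} $D_\Delta(\pi)$ is $\tau$ if $\pi=I_\Delta(\tau)$, and is $0$ if $\pi$ is not of this form. For $\n\in\Mult$, one sets
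\[ D_\n=D_{\Delta_r}\circ\dots\circ D_{\Delta_1}, \]
where $\Delta_1,\dots,\Delta_r$ is any ascending enumeration of $\n$. These operators were studied by Chan \cite{ChI}, who showed that a non-zero $D_\n(\pi)$ is a simple quotient of a Bernstein-Zelevinsky derivative of $\pi$. For $\pi,\tau\in\Irr$, put
\[ \mathcal S(\pi,\tau)=\{\n\in\Mult : D_\n(\pi)\cong\tau\}. \]
One calls $\n$ {\it minimal to $\pi$} if it is a $\leq_Z$-minimal element of $\mathcal S(\pi,\tau)$ for some $\tau\in\Irr$.

\subsection{Main results}

We give a new proof of the following two theorems of Chan \cite[Theorems 1.3 and 1.4]{ChIII}, known as the subsequent property and the commutativity of minimal sequences.

\begin{theorem}[=Theorem \ref{thm main}(1)] \label{thm intro sub}
Let $\n\in\Mult$ be minimal to $\pi\in\Irr$, and let $\n'$ be a submultisegment of $\n$. Then $D_{\n'}(\pi)\neq0$ and $\n'$ is minimal to $\pi$.
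\end{theorem}

\begin{theorem}[=Theorem \ref{thm main}(2),(3)] \label{thm intro comm}
In the same situation, $\n-\n'$ is minimal to $D_{\n'}(\pi)$, and $D_{\n-\n'}\circ D_{\n'}(\pi)\cong D_\n(\pi)$.
\end{theorem}

Both are deduced from a description of the minimal sequence, which appears to be new. For $\pi=L(\m)$, let $X_\pi$ be the representation of the equioriented quiver of type $A$ whose indecomposable summands are given by the segments of $\m$ (Section \ref{ss T modules}). If $X_\pi$ surjects onto $X_\tau$, let $\kk(\pi,\tau)$ be the multisegment of the kernel of a generic surjection.

\begin{theorem}[=Theorem \ref{thm kernel}] \label{thm intro kernel}
Suppose $\mathcal S(\pi,\tau)\neq\emptyset$. Then $X_\pi$ surjects onto $X_\tau$, and $\kk(\pi,\tau)$ is the smallest element of $\mathcal S(\pi,\tau)$. Applying the derivatives for its segments to $\pi$, in any order, gives $\tau$.
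\end{theorem}

This includes the uniqueness of the minimal sequence \cite[Theorem 1.2]{ChII}, as well as \cite[Corollary 1.5]{ChIII}.

Here is the idea. We equip $X_\pi$ with a generic commuting operator $\phi$ going in the opposite direction. Then $D_\Delta$ becomes the quotient by an interval module inside $\ker\phi$. An ascending sequence of derivatives is still a quotient $p:X_\pi\to X_\tau$ by a submodule of $\ker\phi$, so that $\phi=qp$ for some $q$. We keep $q$ fixed and move $p$ to a generic surjection. This changes neither $\pi$ nor $\tau$, and the kernel becomes the direct sum of the interval modules for $\kk(\pi,\tau)$. The summands of a direct sum can be divided out in any order, which is the commutativity. The assertions on minimality follow by composing two surjections.

\subsection{Discussions on earlier work}

The only earlier proof of Theorems \ref{thm intro sub} and \ref{thm intro comm} that we know is the one in \cite{ChIII}. It builds on the highest derivative multisegments and the removal process of \cite{ChI}, and on the convexity theorem, fine chains and local minimizability of \cite{ChII}. It treats two segments, then six statements on three segments, and then reduces the general case to these. None of these results is used here.

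Apart from classical facts on orbits, our one input is the geometric description of a {\it single} derivative $D_\Delta$. This is due to Aizenbud-Lapid \cite{AL25} and Lapid-M\'inguez \cite{LM25}, and extends the geometric crystal operators of Lusztig and Kashiwara-Saito \cite{Lu91,KS97}. It involves neither sequences of derivatives nor minimality. The part taken from \cite{AL25} is a general fact on rigid modules over preprojective algebras. The part taken from \cite{LM25} is reproved in the appendix, starting from the Jantzen-M\'inguez rule for $D_{[a]}$. We do not need its recent extensions in \cite{LM26,Dr26}.

Two further devices are borrowed. Generic kernels and quotients are standard in the study of degenerations of modules, see e.g.\ \cite{Bo96}. Relating two nilpotent operators by writing them as $qp$ and $pq$ is familiar from the work of Kraft-Procesi \cite{KP79}.

\subsection{Organization}

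Section \ref{s models} sets up the geometric language and recalls the one segment case. Section \ref{s lemmas} proves three lemmas on exact sequences, and Section \ref{s main} deduces the main results. Section \ref{s appendix} is the appendix. A reader who accepts the result of \cite{LM25} may skip it.

\section{Models of irreducible representations} \label{s models}

Varieties are over $\mathbb C$. A property holds for a {\it very general} point of an irreducible variety if it holds outside a countable union of proper closed subsets. Since $\mathbb C$ is uncountable, countably many such properties can always be achieved at once.

\subsection{$T$-modules and the Zelevinsky ordering} \label{ss T modules}

A {\it $T$-module} is a finite-dimensional $\mathbb Z$-graded vector space $X$ with an operator $T$ of degree $-1$. Morphisms have degree $0$ and commute with $T$. Let $M([a,b])$ have the basis $e_a,\dots,e_b$, with $\deg e_i=i$, $Te_i=e_{i-1}$ for $i>a$, and $Te_a=0$. Put $M(\m)=\bigoplus_{\Delta\in\m}M(\Delta)$. Every $T$-module $X$ is isomorphic to $M(\m)$ for a unique $\m$, called its {\it type} and denoted by $\ty(X)$. For $\pi=L(\m)$, we set $X_\pi=M(\m)$.

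Let $V=\bigoplus_i\mathbb C^{d_i}$ be a graded space. The group $G_V=\prod_i\mathrm{GL}_{d_i}(\mathbb C)$ has finitely many orbits on the $T$-module structures on $V$, and by \cite[Theorem 2.2]{Ze81},
\begin{equation} \label{eq closure}
\n\leq_Z\m \iff M(\m) \text{ lies in the closure of the orbit of } M(\n).
\end{equation}

A {\it family} of modules is a graded vector bundle over an {\it irreducible} variety, with operators varying algebraically. Locally on the base, it is a morphism to the variety of module structures on a fixed $V$. For example, the surjections between two given modules form an open subset of a vector space. If there are any, their kernels form a family. The same holds for the cokernels of the embeddings between two given modules.

\begin{lemma} \label{lem order}
\begin{enumerate}
\item In a family of $T$-modules, the type is constant on a dense open subset of the base. This generic type is $\leq_Z$ the type of every member.
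\item If $0\to X'\to X\to X''\to0$ is exact, then $\ty(X)\leq_Z\ty(X')+\ty(X'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbits divide the base into finitely many locally closed sets. One of them is dense, and (\ref{eq closure}) gives (1). For (2), write $T$ on $X$ in block triangular form and multiply the off-diagonal block by $t\in\mathbb C$. The result is isomorphic to $X$ for $t\neq0$ and to $X'\oplus X''$ for $t=0$. Now apply (1).
\end{proof}

\subsection{$\Pi$-modules and models}

A {\it $\Pi$-module} is a pair $x=(X,\phi)$, where $X$ is a $T$-module and $\phi$ is an operator of degree $+1$ on $X$ commuting with $T$. These are the modules over the preprojective algebra $\Pi$ of type $A$. {\it Whenever $M(\m)$ is regarded as a $\Pi$-module, we take $\phi=0$.}

Let $\Lambda(V)$ be the variety of $\Pi$-module structures on $V$. Suppose that $X_\pi$ has the same graded dimension as $V$. The points of $\Lambda(V)$ with underlying $T$-module isomorphic to $X_\pi$ form the conormal bundle of an orbit. Let $C(\pi)$ be its closure. The $C(\pi)$ are exactly the irreducible components of $\Lambda(V)$, each occurring once; see \cite[\S14]{Lu91} or \cite[\S2]{AL25}.

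\begin{definition}
A subset of $\Lambda(V)$ is {\it negligible} if it is closed, $G_V$-stable, defined over $\overline{\mathbb Q}$, and contains no irreducible component. A {\it model} of $\pi$ is a $\Pi$-module isomorphic to a point of $C(\pi)$ which lies in no negligible subset.
\end{definition}

There are only countably many negligible subsets, so every $\pi$ has a model. The intersection of two distinct components is negligible, and so is the boundary of a conormal bundle. Hence a model of $\pi$ lies in no component other than $C(\pi)$, and its underlying $T$-module is isomorphic to $X_\pi$.

\begin{lemma} \label{lem deform}
If one member of a family of $\Pi$-modules is a model of $\pi$, then so is a very general member.
\end{lemma}

\begin{proof}
The base is irreducible, so some component contains all the members. The given member forces this component to be $C(\pi)$. It also shows that, for each negligible $Z$, the members lying in $Z$ correspond to a proper closed subset of the base.
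\end{proof}

\subsection{One segment case}

Fix a segment $\Delta$. Let $\mathcal A_\Delta$ be the set of $\pi\in\Irr$ such that the $\Pi$-module $M(\Delta)$ embeds in a dense set of points of $C(\pi)$. The module $M(\Delta)$ is rigid, i.e.\ its orbit in $\Lambda(V)$ is open. The next statement is therefore a special case of the cited one.

\begin{theorem}[{\cite[Proposition 5.1]{AL25}}] \label{thm AL}
There is a bijection $d_\Delta:\mathcal A_\Delta\to\Irr$ with the following property. Let $\pi\in\mathcal A_\Delta$, and let $U$ be any sufficiently small non-empty $G_V$-stable open subset of $C(\pi)$. Then the modules isomorphic to the cokernel of some embedding $M(\Delta)\hookrightarrow x$, with $x\in U$, form a dense subset of $C(d_\Delta(\pi))$.
\end{theorem}

We put $d_\Delta(\pi)=0$ for $\pi\notin\mathcal A_\Delta$.

\begin{theorem}[{\cite[Corollary 5.10 and Theorem 6.5]{LM25}}] \label{thm LM}
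We have $d_\Delta=D_\Delta$.
\end{theorem}

In \cite{LM25}, this is stated for the inverse maps, and the components are labelled by Zelevinsky data. That labelling agrees with ours by \cite{MW86}. The appendix gives a proof in the present conventions, for every $\rho$. We shall use the two theorems in the following form.

\begin{corollary} \label{cor one}
Let $x$ be a model of $\pi$. Then $M(\Delta)$ embeds in $x$ if and only if $D_\Delta(\pi)\neq0$. In that case, the cokernel of a very general embedding is a model of $D_\Delta(\pi)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm LM}, it suffices to prove this with $d_\Delta$ in place of $D_\Delta$. A $G_V$-stable constructible subset of $C(\pi)$ defined over $\overline{\mathbb Q}$ contains $x$ if and only if it is dense. Indeed, its closure is negligible if it is not dense, and the closure of its complement is negligible if it is. This gives the first assertion.

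Let $\tau=d_\Delta(\pi)\neq0$ and let $Z$ be negligible. By Theorem \ref{thm AL}, the points of $C(\pi)$ admitting an embedding of $M(\Delta)$ with cokernel in $C(\tau)\setminus Z$ are dense, so $x$ is one of them. Thus the family of cokernels of the embeddings $M(\Delta)\hookrightarrow x$ meets $C(\tau)\setminus Z$ for every negligible $Z$. Taking $Z$ to be the union of the pairwise intersections of components, we see that the whole family lies in $C(\tau)$. A very general member then avoids every $Z$.
\end{proof}

\part{Properties of minimal sequences}

\section{Exact sequences of models} \label{s lemmas}

\begin{definition}
For $\pi,\tau\in\Irr$ and $\n\in\Mult$, we write $\pi\xrightarrow{\n}\tau$ if there is an exact sequence of $\Pi$-modules
\[ 0\to M(\n)\to x\to y\to0 \]
in which $x$ is a model of $\pi$ and $y$ is a model of $\tau$.
\end{definition}

Forgetting $\phi$, such a sequence gives a surjection $X_\pi\to X_\tau$ with kernel of type $\n$.

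\subsection{From an exact sequence to derivatives}

\begin{lemma} \label{lem any order}
If $\pi\xrightarrow{\n}\tau$, then $D_{\Delta_r}\circ\dots\circ D_{\Delta_1}(\pi)\cong\tau$ for every enumeration $\Delta_1,\dots,\Delta_r$ of $\n$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, we have $x\cong y$ and so $\pi\cong\tau$. Let $r>0$. The embeddings $M(\n)\hookrightarrow x$ form a non-empty open subset of the vector space
\[ \Hom_\Pi(M(\Delta_1),x)\oplus\Hom_\Pi(M(\n-\Delta_1),x). \]
Choose a very general one, $(\iota_1,\iota')$. By Lemma \ref{lem deform}, its cokernel $y'$ is a model of $\tau$. By Corollary \ref{cor one}, $D_{\Delta_1}(\pi)\neq0$ and the cokernel $x_1$ of $\iota_1$ is a model of $D_{\Delta_1}(\pi)$. The map $\iota'$ induces an embedding $M(\n-\Delta_1)\hookrightarrow x_1$ with cokernel $y'$. Hence $D_{\Delta_1}(\pi)\xrightarrow{\n-\Delta_1}\tau$, and the induction hypothesis applies.
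\end{proof}

\subsection{From derivatives to an exact sequence}

\begin{lemma} \label{lem ascending}
If $\n\in\mathcal S(\pi,\tau)$, then $\pi\xrightarrow{\mathfrak p}\tau$ for some $\mathfrak p\leq_Z\n$.
\end{lemma}

\begin{proof}
Let $\Delta_1,\dots,\Delta_r$ be an ascending enumeration of $\n$, and let $x=(X,\phi)$ be a model of $\pi$. Applying Corollary \ref{cor one} $r$ times, we obtain $\Pi$-submodules
\[ 0=K_0\subset K_1\subset\dots\subset K_r\subset x \]
such that $K_i/K_{i-1}\cong M(\Delta_i)$ and $x/K_r$ is a model of $\tau$. By Lemma \ref{lem order}(2), the type $\mathfrak p$ of $K_r$ satisfies $\mathfrak p\leq_Z\n$. It remains to show that $\phi(K_r)=0$.

Suppose not. Take the least $j$ with $\phi(K_j)\neq0$, and then the least $i$ with $\phi(K_j)\subset K_i$. We have $1\leq i<j$, since $\phi$ vanishes on $K_j/K_{j-1}$. Write $\Delta_j=[a,b]$ and $\Delta_i=[c,d]$. Then $\phi$ induces a non-zero map $M([a,b])\to M([c,d])$ of degree $+1$ which commutes with $T$. It sends the generator $e_b$ to a non-zero multiple of $e_{b+1}$, so $c\leq b+1\leq d$. From $T^{b-a+1}e_b=0$ we get $T^{b-a+1}e_{b+1}=0$, so $a<c$. Thus $\Delta_j<\Delta_i$, which is impossible in an ascending sequence.
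\end{proof}

\subsection{Passing to the generic kernel}

\begin{definition}
Suppose that there is a surjection of $T$-modules $X_\pi\to X_\tau$. We let $\kk(\pi,\tau)$ be the generic type in the family of kernels of all such surjections.
\end{definition}

By Lemma \ref{lem order}(1),
\begin{equation} \label{eq smallest}
\kk(\pi,\tau)\leq_Z\ty(\ker p)\quad\text{for every surjection } p:X_\pi\to X_\tau .
\end{equation}

\begin{lemma} \label{lem move}
If $\pi\xrightarrow{\n}\tau$ for some $\n$, then $\pi\xrightarrow{\kk(\pi,\tau)}\tau$.
\end{lemma}

\begin{proof}
We are given a surjection of models $p_0:(X_\pi,\phi)\to(X_\tau,\psi)$ whose kernel is killed by $\phi$. Hence $\phi=qp_0$ for a map $q:X_\tau\to X_\pi$ of degree $+1$ commuting with $T$. Since $\psi p_0=p_0\phi=p_0qp_0$, we also have $\psi=p_0q$.

Now let $p:X_\pi\to X_\tau$ be any surjection of $T$-modules. Then
\[ p:(X_\pi,qp)\longrightarrow(X_\tau,pq) \]
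is a surjection of $\Pi$-modules, and $qp$ vanishes on $\ker p$. For $p=p_0$, the source and the target are models of $\pi$ and $\tau$. By Lemma \ref{lem deform}, the same holds for a very general $p$. For a very general $p$, we also have $\ker p\cong M(\kk(\pi,\tau))$.
\end{proof}

\section{Subsequent property and commutativity} \label{s main}

\subsection{The minimal sequence}

\begin{theorem} \label{thm kernel}
Let $\pi,\tau\in\Irr$ with $\mathcal S(\pi,\tau)\neq\emptyset$. Then $X_\pi$ surjects onto $X_\tau$, and $\kk(\pi,\tau)$ is the smallest element of $\mathcal S(\pi,\tau)$. Moreover, $D_{\Delta_r}\circ\dots\circ D_{\Delta_1}(\pi)\cong\tau$ for every enumeration $\Delta_1,\dots,\Delta_r$ of $\kk(\pi,\tau)$.
\end{theorem}

\begin{proof}
Let $\n\in\mathcal S(\pi,\tau)$. By Lemma \ref{lem ascending}, $\pi\xrightarrow{\mathfrak p}\tau$ for some $\mathfrak p\leq_Z\n$. So $\kk(\pi,\tau)$ is defined, and $\kk(\pi,\tau)\leq_Z\mathfrak p\leq_Z\n$ by (\ref{eq smallest}). Lemmas \ref{lem move} and \ref{lem any order} give the last assertion. For an ascending enumeration, that assertion says that $\kk(\pi,\tau)\in\mathcal S(\pi,\tau)$.
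\end{proof}

\begin{example}
Let $\pi=L([0,1]+[1])$ and $\tau=\rho_1$. Then $\mathcal S(\pi,\tau)$ consists of $[0,1]$ and $[0]+[1]$. A surjection $X_\pi\to X_\tau$ is a non-zero linear form on the degree $1$ part of $X_\pi$, which is a plane. The kernel has type $[0]+[1]$ if the form vanishes on the line killed by $T$. Otherwise it has type $[0,1]$, and this is the minimal sequence.
\end{example}

\subsection{Submultisegments of a minimal sequence}

\begin{theorem} \label{thm main}
Let $\n=\n'+\n''\in\Mult$ be minimal to $\pi\in\Irr$. Then
\begin{enumerate}
\item $D_{\n'}(\pi)\neq0$ and $\n'$ is minimal to $\pi$;
\item $\n''$ is minimal to $D_{\n'}(\pi)$;
\item $D_{\n''}\circ D_{\n'}(\pi)\cong D_\n(\pi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau=D_\n(\pi)$. By Theorem \ref{thm kernel}, $\n=\kk(\pi,\tau)$ and its segments may be applied in any order. Apply first those of $\n'$ and then those of $\n''$, each in an ascending order. This shows that $\sigma=D_{\n'}(\pi)$ is non-zero and that $D_{\n''}(\sigma)\cong\tau$, which is (3).

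By Theorem \ref{thm kernel} again, $\kk'=\kk(\pi,\sigma)$ and $\kk''=\kk(\sigma,\tau)$ are the smallest elements of $\mathcal S(\pi,\sigma)$ and $\mathcal S(\sigma,\tau)$. In particular, $\kk'\leq_Z\n'$ and $\kk''\leq_Z\n''$. Compose generic surjections $X_\pi\to X_\sigma\to X_\tau$. The kernel of the composite is an extension of $M(\kk'')$ by $M(\kk')$. By (\ref{eq smallest}) and Lemma \ref{lem order}(2),
\[ \n=\kk(\pi,\tau)\ \leq_Z\ \kk'+\kk''\ \leq_Z\ \n'+\kk''\ \leq_Z\ \n'+\n''=\n . \]
Equality therefore holds throughout. Hence $\n'=\kk'$ and $\n''=\kk''$, which proves (1) and (2).
\end{proof}

\part{Appendix}

\section{Appendix: The derivative for one segment} \label{s appendix}

We prove Theorem \ref{thm LM} by induction on the length of $\Delta=[a,b]$. The inductive step follows the recursion for socles in \cite{LM16}. We use Corollary \ref{cor one} with $d_\Delta$ in place of $D_\Delta$. In this form, it was deduced from Theorem \ref{thm AL} alone.

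For a $\Pi$-module $x$, let $s(x)$ be the space of vectors of degree $a$ killed by both $T$ and $\phi$. The embeddings $M([a])\hookrightarrow x$ correspond to the non-zero vectors of $s(x)$.

\subsection{Case: $\Delta=[a]$}

Let $\pi=L(\m)$. For $c\geq a$, put
\[ f(c)=|\{[a,d]\in\m: d\geq c\}|-|\{[a+1,d]\in\m : d>c\}|, \]
counting with multiplicities. Note that $f(c)=0$ for large $c$. The rule of Jantzen and M\'inguez (\cite[Theorem 2.2.1]{Ja07}, \cite[Th\'eor\`eme 7.5]{Mi09}) reads as follows. If $\max f=0$, then $D_{[a]}(\pi)=0$. Otherwise,
\[ D_{[a]}(\pi)=L(\m-[a,c^*]+[a+1,c^*]), \]
where $c^*$ is the largest point at which $f$ attains its maximum, and an empty segment is dropped. (In the formulation by matchings \cite[\S3.1]{CP25}, $[a,c^*]$ is the shortest unmatched segment starting at $a$.)

Let $x=(X,\phi)$ be a model of $\pi$, with $X=M(\m)$. For $c\geq a$, put
\[ A_c=\ker T\cap T^{c-a}X_c,\qquad B_c=\ker T\cap T^{c-a}X_{c+1}. \]
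The space $A_c$ is spanned by the vectors $e_a$ of the summands $M([a,d])$ with $d\geq c$. The space $B_c$ is spanned by the vectors $e_{a+1}$ of the summands $M([a+1,d])$ with $d>c$. So $f(c)=\dim A_c-\dim B_c$, and $\phi(A_c)\subset B_c$.

Conversely, every linear map $A_a\to B_a$ sending each $A_c$ into $B_c$ extends to an operator of degree $+1$ commuting with $T$. To see this, take linear combinations of the maps $M([a,d])\to M([a+1,d'])$, $e_i\mapsto e_{i+1}$, for $d<d'$. Since $x$ is a model, each $k_c=\dim(A_c\cap\ker\phi)$ takes the least value possible for such a map. A map already chosen on $A_{c+1}$ can be extended by any map from a complement in $A_c$ to $B_c$. Hence $k_c=\max(k_{c+1},f(c))$, that is, $k_c=\max_{d\geq c}f(d)$.

In particular, $\dim s(x)=k_a=\max f$, so $d_{[a]}(\pi)=0$ if and only if $D_{[a]}(\pi)=0$. Suppose $\max f>0$. Then $k_a=k_{c^*}>k_{c^*+1}$, so a general $v\in s(x)$ lies in $A_{c^*}\setminus A_{c^*+1}$. Write $v=\sum_j\lambda_je_a^{(j)}$, where $j$ runs over the summands $M([a,d_j])$ with $d_j\geq c^*$. Some summand with $d_j=c^*$ has $\lambda_j\neq0$, and we replace its generator by $\sum_j\lambda_je_{c^*}^{(j)}$. This exhibits $v$ as the vector $e_a$ of a direct summand $M([a,c^*])$ of $X$. Thus $X/\mathbb Cv$ has type $\m-[a,c^*]+[a+1,c^*]$, and $d_{[a]}(\pi)=D_{[a]}(\pi)$.

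We record a consequence. Put $\bar x=x/s(x)$. For $v\in s(x)$, we have $s(x/\mathbb Cv)=s(x)/\mathbb Cv$, because the quotient does not affect the degrees $a\pm1$. Iterating the case just proved, we obtain:
\begin{equation} \label{eq bar}
\text{if } m=\dim s(x), \text{ then } \bar x \text{ is a model of } D_{[a]}^m(\pi), \text{ and } D_{[a]}^{m+1}(\pi)=0.
\end{equation}

\subsection{Case: $\Delta=[a,b]$ with $b>a$}

Let $\Delta'=[a+1,b]$. Since $d_\Delta:\mathcal A_\Delta\to\Irr$ is a bijection, it suffices to show that $d_\Delta(\pi)=\tau\neq0$ implies $\pi=I_\Delta(\tau)$. Let $x$ be a model of $\pi$, and choose a very general embedding $M(\Delta)\subset x$. Then $y=x/M(\Delta)$ is a model of $\tau$.

We claim that $s(y)=s(x)/\mathbb Ce_a$. Let $w\in x$ have degree $a$ and map into $s(y)$. Then $Tw=0$ and $\phi w=\lambda e_{a+1}$ for some $\lambda\in\mathbb C$. As $\lambda e_a=T\phi w=\phi Tw=0$, we get $w\in s(x)$, which proves the claim. Hence $\bar y$ is the cokernel of the induced embedding $M(\Delta')=M(\Delta)/\mathbb Ce_a\hookrightarrow\bar x$.

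This embedding is again very general. Indeed, evaluation at $e_b$ identifies both $\Hom_\Pi(M(\Delta),x)$ and $\Hom_\Pi(M(\Delta'),\bar x)$ with the space of $v\in x$ of degree $b$ such that $\phi v=0$ and $T^{b-a+1}v=0$. Let $m=\dim s(x)\geq1$. By (\ref{eq bar}) and the induction hypothesis,
\[ \omega:=D_{[a]}^{m-1}(\tau)\cong D_{\Delta'}\circ D_{[a]}^{m}(\pi)\neq 0,\qquad D_{[a]}(\omega)=0 . \]
Therefore $\pi$ embeds in $\Omega=\omega\times\St(\Delta')\times\rho_a^{\times m}$. So does $I_\Delta(\tau)$, because $[a]$ and $\Delta$ are unlinked \cite[Theorem 9.7]{Ze80}:
\[ I_\Delta(\tau)\hookrightarrow\omega\times\rho_a^{\times(m-1)}\times\St(\Delta)\cong\omega\times\St(\Delta)\times\rho_a^{\times(m-1)}\hookrightarrow\Omega . \]

It remains to see that $\Omega$ has a unique irreducible submodule. Let $J$ be the exact functor which takes the Jacquet module whose second block has the size of $\rho_a^{\times m}$, and then the direct summand on which that block has cuspidal support $m\cdot\rho_a$. Since $D_{[a]}(\omega)=0$ and $\rho_a$ is cuspidal, no Jacquet module of $\omega$ has a subquotient of the form $\omega'\boxtimes\rho_a$. The same is true of $\St(\Delta')$, since $a\notin\Delta'$. The geometric lemma \cite{BZ77} now gives
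\[ J(\Omega)=(\omega\times\St(\Delta'))\boxtimes\rho_a^{\times m}, \]
and this has a unique irreducible submodule. By Frobenius reciprocity, $J$ is non-zero on every irreducible submodule of $\Omega$. So $\Omega$ cannot contain a direct sum of two of them. We conclude that $\pi=I_\Delta(\tau)$. \qed

\end{document}
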